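\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Random transvections in special linear groups over a finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the random transvection walk on $\SL_n(\mathbb{Z}/N)$ has a cutoff at time $n$, with a window bounded independently of $n$ and $N$. This holds in total variation and in $L^2$, and also over every finite quotient of a discrete valuation ring; it extends a theorem of Hildebrand from finite fields to rings for which the irreducible characters are not known. The main step is the bound $|\chi(t)|\leq\chi(1)^{1-1/n+11/n^2}$ for the value of an irreducible character at a transvection, in which the term $1/n$ is optimal. We then treat the total variation distance over arbitrary finite commutative rings.
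\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cutoff phenomenon, found by Diaconis and Shahshahani in \cite{DS} for random transpositions, is the abrupt passage of a random walk from being far from uniform to being close to it. In this paper we establish it for random transvections in $\SL_n(\mathcal{O}/\varpi^r)$, where $\mathcal{O}$ is a complete discrete valuation ring with uniformiser $\varpi$ and finite residue field $\Fq$, and $r$ is any positive integer. We show that $n+O(1)$ steps are necessary and sufficient for mixing in total variation and in $L^2$, and $2n+O(1)$ steps for mixing in the uniform distance. The implied constants are absolute. The results therefore pass to $\SL_n(\mathbb{Z}/N)$ for all $N$ at once, and to the compact group $\SL_n(\mathcal{O})$, where they give a non-archimedean counterpart of Porod's theorem \cite{Porod} on random reflections.

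\vspace{2mm} In 1992, Hildebrand \cite{Hildebrand} proved the cutoff at time $n$ in the case $r=1$, using the character theory of $\GL_n(\Fq)$. Later, Gurevich and Howe \cite{GH} showed that the character ratio at a transvection is governed by an invariant which they call the tensor rank; a closely related invariant, the level, was studied by Guralnick, Larsen, and Tiep \cite{GLT}. For an arbitrary element $g$ of a finite classical group of dimension $n$, Larsen and Tiep \cite{LT} obtained a bound $|\chi(g)|\leq\chi(1)^{1-c\,\mathrm{supp}(g)/n}$ with a small absolute constant $c$. All these works concern finite fields, where the irreducible characters are classified. For $r\geq2$ the classification is regarded as a wild problem (see \cite{Stasinski}), and to our knowledge the existence of a cutoff has remained open, as has the correct size of the character values at a transvection. We settle both questions, by a method which uses no classification. We attach a tensor rank to each representation, and observe that it restricts the support of the additive Fourier transform of the matrix coefficients. The use of this transform on general linear groups goes back to Kondo \cite{Kondo} and Macdonald \cite{Macdonald}.

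\vspace{2mm} In Section~\ref{sec:walk}, we define the walk and recall the standard lower bounds. In Section~\ref{sec:rank}, we introduce the tensor rank over $\mathcal{O}/\varpi^r$. We estimate the character ratio at a transvection in two ways: in Section~\ref{sec:small} when the rank is small, and in Section~\ref{sec:fourier} when it is large. In Section~\ref{sec:cutoff}, we deduce the character bound (see Theorem~\ref{thm:character}) and the cutoff (see Theorem~\ref{thm:cutoff}). In Section~\ref{sec:rings}, we extend the total variation estimate to all finite commutative rings (see Theorem~\ref{thm:rings}). Section~\ref{sec:remarks} contains some remarks on the scope of these results.

\vspace{2mm} Conventions: Rings are commutative and non-zero, representations are over $\mathbb{C}$, and $n\geq3$. The letter $u$ denotes a column vector of length $n$, and $v,w$ denote row vectors; thus $vu$ is a scalar and $uv$ is a matrix. A vector is \emph{unimodular} if its entries generate the unit ideal. We write $\E$ for an average, taken with respect to the uniform measure unless another one is specified.

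\section{Transvections and random walks}\label{sec:walk}

Let $A$ be a finite ring, and put $S=\SL_n(A)$. A \emph{transvection} is a matrix $1+uv$, with $u$ and $v$ unimodular and $vu=0$. Let $\mu_A$ be the law of $1+uv$ when $(u,v)$ is uniform among such pairs. If $A$ is a product of rings, then $\mu_A$ is the corresponding product measure.

\vspace{2mm} If $A$ is local, then $u$ can be completed to a basis of the free module $\ker v$, so $\GL_n(A)$ is transitive on the pairs $(u,v)$. Hence, for any $A$, the measure $\mu_A$ is uniform on the $\GL_n(A)$-conjugacy class of $t=1+E_{12}$. The centraliser of $t$ contains matrices of every unit determinant, so this is a single conjugacy class of $S$; it is stable under inversion. For an irreducible representation $\pi$ of $S$ or of $\GL_n(A)$, the average of $\pi$ against $\mu_A$ is thus the real scalar
\[
\tau(\pi):=\frac{\Tr\,\pi(t)}{\dim\pi}.
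\]
In particular $\tau(\pi)=\tau(\rho)$ whenever $\rho$ is an irreducible representation of $\GL_n(A)$ and $\pi$ is an irreducible constituent of $\rho|_S$.

\vspace{2mm} Let $h_k=|S|\cdot\mu_A^{*k}$ be the density of the walk after $k$ steps. With norms taken for the uniform probability measure on $S$, we put
\[
d_1(k)=\tfrac12\|h_k-1\|_1,\qquad d_2(k)=\|h_k-1\|_2,\qquad d_\infty(k)=\|h_k-1\|_\infty .
\]
So $d_1$ is the total variation distance, and $2d_1\leq d_2$. The three distances are non-increasing in $k$. The following formula is the basis of the method of \cite{DS}.

\begin{lemm}\label{lem:plancherel}
We have $d_2(k)^2=d_\infty(2k)=\sum_{\pi\neq1}(\dim\pi)^2\tau(\pi)^{2k}$, the sum being over the non-trivial irreducible representations of $S$.
\end{lemm}
\begin{proof}
By Fourier inversion, $h_k(x)-1=\sum_{\pi\neq1}\dim\pi\cdot\tau(\pi)^k\,\Tr\,\pi(x^{-1})$. Orthogonality of characters gives the formula for $d_2$. At even times the coefficients are non-negative, so the largest absolute value is attained at $x=1$.
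\end{proof}

The lower bounds are already visible over a residue field (compare \cite{Hildebrand}).

\begin{lemm}\label{lem:lower}
Suppose that $\Fq$ is a residue field of $A$, that $n\geq22$, and that $1\leq c\leq n$. Then
\[
d_1(n-c)\geq1-\frac{1}{q^c-1}\quad\text{and}\quad d_\infty(2n-2c)\geq\tfrac12q^{2c-2}.
\]
\end{lemm}
\begin{proof}
The image in $\SL_n(\Fq)$ of a product of $n-c$ transvections fixes at least $q^c-1$ non-zero vectors. A uniform element of $\SL_n(\Fq)$ fixes one non-zero vector on average, since the action on these vectors is transitive. Markov's inequality gives the first assertion.

Let $\pi_0$ be the non-trivial irreducible constituent of the permutation representation on $\mathbb{P}^{n-1}(\Fq)$. By counting fixed points we get
\begin{equation}\label{eq:example}
\dim\pi_0=\frac{q^n-q}{q-1}\geq q^{n-1},\qquad \tau(\pi_0)=\frac{q^{n-1}-q}{q^n-q}\geq q^{-1}(1-q^{2-n}).
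\end{equation}
As $(1-q^{2-n})^{2n}\geq\frac12$, the second assertion follows by keeping only $\pi_0$ in Lemma~\ref{lem:plancherel}.
\end{proof}

\section{Tensor rank}\label{sec:rank}

From here to the end of Section~\ref{sec:cutoff}, we put $R=\mathcal{O}/\varpi^r$, $G=\GL_n(R)$, and $S=\SL_n(R)$. For a finite $R$-module $M$, let $L(M)$ be the space of functions on $\Hom_R(R^n,M)$, with the $G$-action $(gf)(\varphi)=f(\varphi g)$. It is self-dual, of dimension $|M|^n$, and
\begin{equation}\label{eq:tensor}
L(M)\otimes L(M')\cong L(M\oplus M').
\end{equation}
Note that $L(R^n)$ contains the regular representation of $G$.

\begin{defi}
The \emph{rank} $\rk(\rho)$ of an irreducible representation $\rho$ of $G$ is the least order of a module $M$ such that $\rho$ occurs in $L(M)$. The rank $\rk(\pi)$ of an irreducible representation $\pi$ of $S$ is the least rank of an irreducible $\rho$ such that $\pi$ occurs in $\rho|_S$.
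\end{defi}

The rank is a power of $q$, and it equals $1$ only for the trivial representation. When $r=1$, its logarithm is the invariant of \cite{GH} and \cite{GLT} mentioned in the introduction.

\begin{lemm}\label{lem:count}
We have $\dim\pi\leq\rk(\pi)^n$. Moreover, for every $e\geq1$,
\[
\sum_{\rk(\pi)=q^e}(\dim\pi)^2\leq2^{e-1}q^{2ne}.
\]
\end{lemm}
\begin{proof}
If $\rk(\pi)=q^e$, then $\pi$ occurs in $L(M)|_S$ for some $M$ of order $q^e$. The squares of the dimensions of the distinct constituents of $L(M)|_S$ add up to at most $|M|^{2n}$. The number of isomorphism classes of such $M$ is at most the number of partitions of $e$, which is at most $2^{e-1}$.
\end{proof}

Put $U^0=R^\times$, and $U^j=1+\varpi^jR$ for $j\geq1$. The \emph{conductor} of a character $\theta$ of $R^\times$ is the least $j$ such that $\theta$ is trivial on $U^j$; there are at most $q^j$ characters of conductor $\leq j$. We write $\rho\theta$ for $\rho\otimes(\theta\circ\det)$.

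\begin{lemm}\label{lem:conductor}
If $\theta$ has conductor $j$, then $\rk(\rho)\cdot\rk(\rho\theta)\geq q^{nj}$ for every irreducible $\rho$.
\end{lemm}
\begin{proof}
We may assume $j\geq1$. The character $\theta\circ\det$ occurs in $\rho\theta\otimes\rho^*$. So by \eqref{eq:tensor} it occurs in $L(M)$ for some $M$ of order $\rk(\rho)\cdot\rk(\rho\theta)$, and hence it is trivial on the stabiliser of some $\varphi\colon R^n\to M$.

Suppose that $|M|<q^{nj}$. Then $\ker\varphi\not\subseteq\varpi^jR^n$, so $\ker\varphi$ contains $\varpi^iu$ for some $i<j$ and some unimodular $u$. Choose $v$ with $vu=1$. For every $a\in U^i$, the matrix $1+(a-1)uv$ fixes $\varphi$ and has determinant $a$. Thus $\theta$ is trivial on $U^i$, a contradiction.
\end{proof}

So only a few twists of a given representation can have small rank.

\begin{lemm}\label{lem:twists}
Suppose that $\rho$ has the least rank among the $\rho\theta$, and put $m=\rk(\rho)$. Then
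\[
\sum_{\theta}\frac{1}{\rk(\rho\theta)}\leq\frac73\,m^{-1+2/n},
\]
where $\theta$ runs over all the characters of $R^\times$.
\end{lemm}
\begin{proof}
Let $J\geq0$ be the largest integer such that $q^J\leq m^{2/n}$. The characters of conductor $\leq J$ contribute at most $q^J/m\leq m^{-1+2/n}$. By Lemma~\ref{lem:conductor}, the others contribute at most
\[
\sum_{j>J}q^j\cdot mq^{-nj}=\frac{m\,q^{-(n-1)(J+1)}}{1-q^{1-n}}\leq\frac43\,m^{1-2(n-1)/n}=\frac43\,m^{-1+2/n}.\qedhere
\]
\end{proof}

\section{Representations of small rank}\label{sec:small}

In this section we compare a random transvection with a random translation of $\Hom_R(R^n,M)$. For $r=1$, estimates of the following kind are contained in \cite{GH}.

\begin{prop}\label{prop:small}
If $\rho$ is an irreducible representation of $G$ of rank $q^e>1$, then
\[
|\tau(\rho)-q^{-e}|\leq6q^{e-n}.
\]
\end{prop}
\begin{proof}
We may assume $e<n$, as otherwise the assertion is trivial. Choose $M$ of order $q^e$ and a non-zero $f$ in the $\rho$-isotypic part of $L(M)$. The functions supported on the maps with a given image $M'\subseteq M$ form a subrepresentation of $L(M)$, which embeds in $L(M')$. By the minimality of $|M|$, the function $f$ is therefore supported on the surjective maps. Fix a (surjective) $\varphi$ at which $|f|$ is maximal. By the definition of $\tau(\rho)$,
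\begin{equation}\label{eq:transvection}
\E_{(u,v)}\,f\bigl(\varphi+\varphi(u)v\bigr)=\tau(\rho)f(\varphi).
\end{equation}
Here $v$ is a uniform unimodular row, $u$ is a uniform unimodular element of $\ker v$, and for $y\in M$ we write $yv$ for the map $z\mapsto(vz)y$.

\vspace{2mm} For a submodule $N\subseteq M$, averaging over the translations by $\Hom_R(R^n,N)$ is a $G$-equivariant projection of $L(M)$ onto a copy of $L(M/N)$. If $N\neq0$, it kills $f$, again by minimality. If $y$ is fixed and $v$ is a uniform row, then $yv$ is uniform in $\Hom_R(R^n,Ry)$. Hence, for $y\in M$ and $v$ uniform and independent, only $y=0$ contributes to the following average:
\begin{equation}\label{eq:translation}
\E_{y,v}\,f(\varphi+yv)=q^{-e}f(\varphi).
\end{equation}

It remains to compare the law of $(\varphi(u),v)$ in \eqref{eq:transvection} with the law of $(y,v)$ in \eqref{eq:translation}. Let $\bar\varphi\colon\Fq^n\to M/\varpi M$ be the reduction of $\varphi$; its kernel has dimension at least $n-e$. Let $X$ be the set of rows $v$ whose reduction $\bar v$ does not vanish on $\ker\bar\varphi$. These rows are unimodular, and they form a proportion at least $1-q^{e-n}$ of all rows. For $v\in X$ we have $\ker\bar v+\ker\bar\varphi=\Fq^n$, so $\varphi(\ker v)=M$ by Nakayama's lemma.

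\vspace{2mm} Now modify the first law in three steps. First make $v$ uniform on $X$; this changes the law by at most $q^{e-n}$ in total variation. Next make $u$ uniform on the whole of $\ker v$; the change is at most $q^{1-n}$, and $\varphi(u)$ becomes uniform on $M$ and independent of $v$. Finally make $v$ uniform among all rows, keeping the first coordinate uniform and independent; the change is at most $q^{e-n}$. The result is the second law. So the two laws are at distance at most $3q^{e-n}$, and the left hand sides of \eqref{eq:transvection} and \eqref{eq:translation} differ by at most $6q^{e-n}|f(\varphi)|$.
\end{proof}

\section{Fourier transform on the matrix ring}\label{sec:fourier}

The error term in Proposition~\ref{prop:small} swamps the main term once $e\geq n/2$, whereas $e$ can be as large as $nr$. In this section we give an estimate which is useful in the remaining range.

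\vspace{2mm} For $u$ unimodular and $i\in\{0,1\}$, consider the subgroups
\[
P_u^i=\{1+uv\mid v\equiv0\bmod\varpi^i\}\cap G\quad\text{and}\quad T_u^i=P_u^i\cap S.
\]
Since $\det(1+uv)=1+vu$, the group $T_u^i$ is defined in $P_u^i$ by the condition $vu=0$. For an irreducible representation $\rho$ of $G$, let $a_i(\rho)$ (resp.\ $b_i(\rho)$) be the dimension of the space of vectors fixed by $P_u^i$ (resp.\ $T_u^i$), divided by $\dim\rho$. As $gP_u^ig^{-1}=P_{gu}^i$, these numbers do not depend on $u$.

\begin{lemm}\label{lem:fourier}
For $i\in\{0,1\}$ we have $q^{i(1-n)}a_i(\rho)\leq\dfrac{8q}{7\,\rk(\rho)}$.
\end{lemm}
\begin{proof}
Let $f$ be a non-zero function on $G$ which is $\rho$-isotypic for the left translations, and extend it by zero to $\M_n(R)$. Fix an additive character $\psi$ of $R$ which is non-trivial on $\varpi^{r-1}R$, and write
\[
f(x)=\sum_{\xi\in\M_n(R)}\hat f(\xi)\,\psi(\Tr(\xi x)).
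\]
The transform of $x\mapsto f(g^{-1}x)$ is $\xi\mapsto\hat f(\xi g)$. So, for each submodule $M\subseteq R^n$, restricting the transform to $\{\xi\mid\xi R^n=M\}$ is a $G$-equivariant map to $L(M)$. It follows that
\begin{equation}\label{eq:support}
\hat f(\xi)\neq0\ \Longrightarrow\ |\xi R^n|\geq\rk(\rho).
\end{equation}

Put $Q_uf(x)=\E_w\,f(x+uw)$, where $w$ runs over the rows divisible by $\varpi^i$. We compute $\E_u\langle Q_uf,f\rangle$ in two ways, the average being over the unimodular $u$.

\vspace{2mm} For $x\in G$ we have $x+uw=(1+uv)x$, where $v=wx^{-1}$ is again uniform among the rows divisible by $\varpi^i$. The probability that $1+uv$ is invertible is $\kappa_i$, where $\kappa_0=1-q^{-1}$ and $\kappa_1=1$. Hence $Q_uf(x)=\kappa_i\,\E_{p\in P_u^i}f(px)$ on $G$. After averaging over $u$, the uniform measures on the groups $P_u^i$ give a central element of the group algebra of $G$. Taking traces shows that it acts on $\rho$ by the scalar $a_i(\rho)$. Since $f$ is supported on $G$, we get
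\[
\E_u\langle Q_uf,f\rangle=\kappa_i\,a_i(\rho)\|f\|^2.
\]

On the other hand, $\Tr(\xi uw)=w\xi u$, so $Q_u$ multiplies $\hat f(\xi)$ by $1$ if $\varpi^i\xi u=0$, and by $0$ otherwise. A proportion $1-q^{-n}\geq\frac78$ of all columns are unimodular, and a submodule of $R^n$ needs at most $n$ generators. So the proportion of unimodular $u$ satisfying $\varpi^i\xi u=0$ is at most
\[
\frac{8}{7\,|\varpi^i\xi R^n|}\leq\frac{8q^{in}}{7\,|\xi R^n|}.
\]
By Parseval's identity and \eqref{eq:support}, we obtain $\kappa_i\,a_i(\rho)\leq8q^{in}/(7\,\rk(\rho))$. As $\kappa_0\geq q^{-1}$ and $\kappa_1=1$, this proves both cases.
\end{proof}

Now we pass from $P_u^i$ to $T_u^i$, by summing over the twists.

\begin{prop}\label{prop:large}
If $\pi$ is an irreducible representation of $S$ of rank $m$, then
\[
|\tau(\pi)|\leq4q\,m^{-1+2/n}.
\]
\end{prop}
\begin{proof}
Choose an irreducible $\rho$ of rank $m$ whose restriction to $S$ contains $\pi$. Every $\rho\theta$ has the same restriction to $S$, so $\rho$ has the least rank among its twists.

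The determinant embeds $P_u^i/T_u^i$ in $R^\times$. So the space of $T_u^i$-fixed vectors is a sum of eigenspaces of $P_u^i$, and each eigencharacter is the restriction of some $\theta^{-1}\circ\det$. Therefore $b_i(\rho)\leq\sum_\theta a_i(\rho\theta)$. By Lemma~\ref{lem:fourier} and Lemma~\ref{lem:twists},
\begin{equation}\label{eq:b}
0\leq q^{i(1-n)}b_i(\rho)\leq\frac83\,q\,m^{-1+2/n}\qquad(i=0,1).
\end{equation}
The subgroup $T_u^1$ has index $q^{n-1}$ in $T_u^0$, and its complement consists of transvections. Averaging the normalised character of $\rho$ over $T_u^0$ thus gives
\[
(1-q^{1-n})\,\tau(\rho)=b_0(\rho)-q^{1-n}b_1(\rho).
\]
Since $1-q^{1-n}\geq\frac34$ and $\tau(\pi)=\tau(\rho)$, the assertion follows from \eqref{eq:b}.
\end{proof}

\section{Character bound and cutoff}\label{sec:cutoff}

The two estimates combine to a bound with no constant factor.

\begin{thm}\label{thm:character}
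Let $n\geq11$. For every irreducible representation $\pi$ of $\SL_n(\mathcal{O}/\varpi^r)$,
\[
|\tau(\pi)|\leq\rk(\pi)^{-1+11/n}\leq(\dim\pi)^{-1/n+11/n^2}.
\]
\end{thm}
\begin{proof}
The second inequality follows from Lemma~\ref{lem:count}. For the first one, write $\rk(\pi)=m=q^e$; we may assume $e\geq1$.

If $e>n/3$, then $4q\leq q^3\leq m^{9/n}$, and we apply Proposition~\ref{prop:large}.

If $e\leq n/3$, we apply Proposition~\ref{prop:small} to an irreducible $\rho$ of rank $m$ lying over $\pi$. For $n\geq11$ we have $6\cdot2^{-n/3}\leq(11\log2)/n$, so
\[
m\,|\tau(\pi)|\leq1+6q^{2e-n}\leq1+6\cdot2^{-n/3}\leq2^{11/n}\leq m^{11/n}.\qedhere
\]
\end{proof}

By \eqref{eq:example}, the representation $\pi_0$ satisfies $\tau(\pi_0)\geq(1-q^{2-n})(\dim\pi_0)^{-1/(n-1)}$. Thus the exponent in Theorem~\ref{thm:character} is optimal up to $O(1/n^2)$.

\vspace{2mm} We can now prove the main result.

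\begin{thm}\label{thm:cutoff}
Let $n\geq22$ and $c\geq24$. For the random transvection walk on $\SL_n(\mathcal{O}/\varpi^r)$,
\[
d_2(n+c)^2=d_\infty(2n+2c)\leq2q^{22-c}.
\]
Consequently, as $n\to\infty$, the walk has a cutoff at time $n$ in total variation and in $L^2$, and at time $2n$ in the uniform distance, with windows bounded independently of $n$, $\mathcal{O}$, and $r$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:plancherel}, Lemma~\ref{lem:count}, and Theorem~\ref{thm:character},
\[
d_2(n+c)^2\leq\sum_{e\geq1}2^{e-1}q^{2ne}\,q^{-2e(n+c)(1-11/n)}.
\]
Since $n\geq22$, we have
\[
2n-2(n+c)(1-11/n)=22-2c(1-11/n)\leq22-c.
\]
Put $y=q^{22-c}\leq\frac14$. Then the sum is at most $\sum_{e\geq1}2^{e-1}y^e=y/(1-2y)\leq2y$. The matching lower bounds are given by Lemma~\ref{lem:lower}.
\end{proof}

\begin{coro}\label{coro:integers}
For $n\geq22$ and every $N\geq2$, the irreducible characters $\chi$ of $\SL_n(\mathbb{Z}/N)$ satisfy $|\chi(t)|\leq\chi(1)^{1-1/n+11/n^2}$. For $c\geq24$, the walk on this group satisfies
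\[
d_2(n+c)^2=d_\infty(2n+2c)\leq\exp(6\cdot2^{22-c})-1.
\]
In particular, the three cutoffs of Theorem~\ref{thm:cutoff} hold uniformly in $N$.
\end{coro}
\begin{proof}
The group is the product of the groups $\SL_n(\mathbb{Z}/p^r)$, for $p^r$ exactly dividing $N$. The quantities $\chi(t)$, $\chi(1)$, and $1+d_2(k)^2$ are multiplicative over these factors. Now use Theorems~\ref{thm:character} and \ref{thm:cutoff}, together with the inequality $\sum_pp^{-a}\leq3\cdot2^{-a}$ for $a\geq2$.
\end{proof}

\section{Arbitrary finite rings}\label{sec:rings}

For the total variation distance, no hypothesis on the ideals of the ring is needed.

\begin{thm}\label{thm:rings}
Let $A$ be any finite ring, and let $n\geq22$ and $c\geq24$. Then
\[
d_1(n+c)\leq\sum_{\mathfrak{m}}|A/\mathfrak{m}|^{11-c/2},
\]
where $\mathfrak{m}$ runs over the maximal ideals of $A$. So the walk has a total variation cutoff at time $n$ along any sequence of rings having $e^{o(n)}$ maximal ideals.
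\end{thm}

We reduce to the residue field by a form of Hensel's lemma, as is customary for word maps (see e.g.\ \cite{AGKS}). Call a tuple $(t_1,\dots,t_k)$ of transvections over $\Fq$ \emph{good} if the only matrices commuting with all the $t_i$ are the scalars.

\begin{lemm}\label{lem:lift}
Let $A$ be local with residue field $\Fq$. Consider $k$ independent transvections of law $\mu_A$, conditioned on their reductions being a given good tuple $(t_1,\dots,t_k)$. Then their product is uniform on the preimage of $t_1\cdots t_k$ in $\SL_n(A)$.
\end{lemm}
\begin{proof}
Write the transvections as $x_itx_i^{-1}$, with $x_i$ uniform in $\GL_n(A)$; it suffices to prove the assertion conditionally on the reductions of the $x_i$. Put $s_i=t_1\cdots t_i$, and consider
\[
D\colon\M_n(\Fq)^k\longrightarrow\mathfrak{sl}_n(\Fq),\qquad(Y_i)\mapsto\sum_is_{i-1}(Y_i-t_iY_it_i^{-1})s_{i-1}^{-1}.
\]
If $Z\in\M_n(\Fq)$ is orthogonal to the image of $D$ under the trace form, then $s_{i-1}^{-1}Zs_{i-1}$ commutes with $t_i$ for each $i$. By induction on $i$, the matrix $Z$ commutes with every $t_i$, so it is a scalar. Hence the image has codimension at most $1$ in $\M_n(\Fq)$, and $D$ is surjective.

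Now we use induction on $|A|$, the case of a field being trivial. Let $\mathfrak{m}\neq0$ be the maximal ideal, and choose a non-zero ideal $I$ with $\mathfrak{m}I=0$. Replacing each $x_i$ by $(1+Y_i)x_i$, with $Y_i\in\M_n(I)$, multiplies the product on the left by $1+(D\otimes\mathrm{id}_I)((Y_i))$. When the $Y_i$ are uniform, this factor is uniform in the kernel of $\SL_n(A)\to\SL_n(A/I)$. So the assertion for $A$ follows from that for $A/I$.
\end{proof}

\begin{lemm}\label{lem:good}
Let $n\geq22$ and $c\geq0$. A tuple of $k=n+c$ independent random transvections over $\Fq$ is good with probability at least $1-5q^{-c}$.
\end{lemm}
\begin{proof}
Write $t_i=1+u_iv_i$. There are fewer than $q^n$ hyperplanes, and each contains $u_i$ with probability at most $q^{-1}$. So the $u_i$ span $\Fq^n$ outside an event of probability $\leq q^{-c}$.

Suppose that they span, and that a non-scalar $Z$ commutes with all the $t_i$. Then $Zu_i=\lambda_iu_i$ and $v_iZ=\lambda_iv_i$ for some scalars $\lambda_i$, so $Z$ is diagonalisable. By grouping its eigenspaces we get a decomposition $\Fq^n=W\oplus W'$, with $1\leq a:=\dim W\leq n/2$, such that for each $i$ either $u_i\in W$ and $v_iW'=0$, or $u_i\in W'$ and $v_iW=0$. For given $W,W'$ and $i$, this has probability
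\[
\frac{(q^a-1)(q^{a-1}-1)+(q^{n-a}-1)(q^{n-a-1}-1)}{(q^n-1)(q^{n-1}-1)}\leq q^{-2a}\bigl(1+q^{-2(n-2a)}\bigr).
\]
The last factor is at most $q^{a^2/n}$. Indeed, if $a\geq n/4$ then $a^2/n\geq1$, and if $a<n/4$ then the factor is at most $1+2^{-n}\leq2^{1/n}$. For each $a$ there are at most $4q^{2a(n-a)}$ decompositions. So the probability that such a decomposition exists is at most
\[
\sum_{1\leq a\leq n/2}4q^{2a(n-a)}\,q^{(-2a+a^2/n)(n+c)}\leq\sum_{a\geq1}4q^{-a^2-ac}\leq4q^{-c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
The ring $A$ is a product of local rings, and the total variation distance is subadditive on product measures. So for the inequality we may assume that $A$ is local, with residue field $\Fq$. Put $k=n+c$, and let $\nu$ be the law of a uniform lift to $\SL_n(A)$ of an element of law $\mu_{\Fq}^{*k}$. By Lemmas~\ref{lem:lift} and \ref{lem:good}, the distance between $\mu_A^{*k}$ and $\nu$ is at most $5q^{-c}$. The distance between $\nu$ and the uniform measure is that of the walk over $\Fq$. By Theorem~\ref{thm:cutoff} with $r=1$, we get
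\[
d_1(n+c)\leq5q^{-c}+\tfrac12\sqrt{2q^{22-c}}\leq q^{11-c/2}.
\]
The assertion on the cutoff follows from this bound and Lemma~\ref{lem:lower}.
\end{proof}

\section{Further remarks on the base ring}\label{sec:remarks}

Every continuous irreducible representation of the compact group $\SL_n(\mathcal{O})$ factors through some $\SL_n(\mathcal{O}/\varpi^r)$. So Theorem~\ref{thm:character} holds for this group, and the sum in Lemma~\ref{lem:plancherel} obeys the bound of Theorem~\ref{thm:cutoff}. For $n\geq22$, the product of $n+24$ random transvections therefore has a square integrable density with respect to the Haar measure, and the product of $2n+48$ of them has a continuous density. This holds in every characteristic. A product $x$ of fewer than $n$ transvections satisfies $\det(x-1)=0$, so its law is singular.

\vspace{2mm} The $L^2$ estimate does not extend to all local rings. Let $A=\Fq\oplus V$, where $V^2=0$ and $\dim V=e$. With probability $|\GL_n(\Fq)|^{-k}$, the matrices $x_1,\dots,x_k$ in the proof of Lemma~\ref{lem:lift} are all congruent to $1$ modulo $V$. In that case the product is $(1+Y)t^k$, with $Y$ in the image of $1-\mathrm{Ad}(t)$ on $\M_n(V)$, a space of dimension $(2n-2)e$. These elements form a proportion at most $q^{-(n-1)^2e}$ of the group. By the Cauchy--Schwarz inequality, $d_2(k)\to\infty$ as $e\to\infty$, for any fixed $n$, $q$, and $k$.

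\vspace{2mm} We have treated only the class of transvections. For a class of support $s$, the same approach would replace the characters $\theta$ of $R^\times$ by the representations of $\GL_s(R)$, which cannot be absorbed by twisting. We do not know the optimal character bound for such classes when $r\geq2$.

\begin{thebibliography}{AGKS13}

\bibitem[AGKS13]{AGKS}
Nir Avni, Tsachik Gelander, Martin Kassabov, and Aner Shalev.
\newblock Word values in $p$-adic and adelic groups.
\newblock {\em Bull. Lond. Math. Soc.}, 45:1323--1330, 2013.

\bibitem[DS81]{DS}
Persi Diaconis and Mehrdad Shahshahani.
\newblock Generating a random permutation with random transpositions.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 57:159--179, 1981.

\bibitem[GH21]{GH}
Shamgar Gurevich and Roger Howe.
\newblock Harmonic analysis on $GL_n$ over finite fields.
\newblock {\em Pure Appl. Math. Q.}, 17:1387--1463, 2021.

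\bibitem[GLT20]{GLT}
Robert Guralnick, Michael Larsen, and Pham Huu Tiep.
\newblock Character levels and character bounds.
\newblock {\em Forum Math. Pi}, 8:e2, 2020.

\bibitem[Hil92]{Hildebrand}
Martin Hildebrand.
\newblock Generating random elements in $SL_n(F_q)$ by random transvections.
\newblock {\em J. Algebraic Combin.}, 1:133--150, 1992.

\bibitem[Kon63]{Kondo}
Takeshi Kondo.
\newblock On Gaussian sums attached to the general linear groups over finite fields.
\newblock {\em J. Math. Soc. Japan}, 15:244--255, 1963.

\bibitem[LT24]{LT}
Michael Larsen and Pham Huu Tiep.
\newblock Uniform character bounds for finite classical groups.
\newblock {\em Ann. of Math. (2)}, 200:1--70, 2024.

\bibitem[Mac80]{Macdonald}
Ian~G. Macdonald.
\newblock Zeta functions attached to finite general linear groups.
\newblock {\em Math. Ann.}, 249:1--15, 1980.

\bibitem[Por96]{Porod}
Ursula Porod.
\newblock The cut-off phenomenon for random reflections.
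\newblock {\em Ann. Probab.}, 24:74--96, 1996.

\bibitem[Sta17]{Stasinski}
Alexander Stasinski.
\newblock Representations of $\mathrm{GL}_N$ over finite local principal ideal rings: an overview.
\newblock In {\em Around Langlands correspondences}, volume 691 of {\em Contemp. Math.} Amer. Math. Soc., Providence, RI, 2017.

\end{thebibliography}

\end{document}
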